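\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp decay estimates for rough singular integrals]{Sharp decay estimates for rough singular integrals and their commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that
\[
|\{x\in Q:|T_b^kf(x)|>t\|b\|_{BMO}^kM^{k+1}f(x)\}|\le Ce^{-ct^{1/(k+1)}}|Q|,\qquad t>0,
\]
for $f$ supported on the cube $Q$ and for commutators of every order $k\ge1$ of singular integrals with rough kernels, such as $\Omega(x-y)|x-y|^{-n}$ with $\Omega$ merely bounded. Maximal truncations are included, and the exponent is optimal. Ortiz-Caraballo, P\'erez and Rela obtained this estimate for smooth kernels. For the rough operator itself we obtain exponential decay relative to $M_{L(\log L)^a}$ for every $a>1/2$, and decay $\exp(-ct^{1/(2-2a)})$ for $0\le a<1/2$. These rates are optimal in the class of kernels that we treat.
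\end{abstract}
\maketitle

\section{Introduction}

By the Coifman--Fefferman inequality \cite{CF}, the Hardy--Littlewood maximal operator $M$ controls every Calder\'on--Zygmund (C--Z) operator $T$ in $L^p(w)$ when $w\in A_\infty$. Behind this lies a local distributional estimate. Buckley \cite{B} showed that it has exponential decay, and Karagulyan \cite{K} put it in the form
\begin{equation}\label{kar}
|\{x\in Q:T^*f(x)>tMf(x)\}|\le Ce^{-ct}|Q|,\qquad \operatorname{supp}f\subset Q.
\end{equation}
Ortiz-Caraballo, P\'erez and Rela \cite{OPR} found the counterpart for the commutators $T_b^k$ of order $k$:
\begin{equation}\label{opr}
|\{x\in Q:|T_b^kf(x)|>t\|b\|_{BMO}^kM^{k+1}f(x)\}|\le Ce^{-ct^{1/(k+1)}}|Q|.
\end{equation}
P\'erez and Rivera-R\'ios \cite{PR} showed, for $k=1$, that this rate cannot be improved. The extensions to kernels of H\"ormander type \cite{IR} and to bounded oscillation operators \cite{CIRXY} all retain a regularity assumption.

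Less is known for the rough operator $T_\Omega$, whose kernel is $\Omega(x-y)|x-y|^{-n}$ with $\Omega\in L^\infty(S^{n-1})$ of mean zero. Sparse bounds are available for $T_\Omega$ \cite{CCDO,Le}, for $T^*_\Omega$ \cite{W} and for $[b,T_\Omega]$ \cite{R,LTH}; see \cite{CW} for non-convolution kernels. They cost one more power of $[w]_{A_\infty}$ than in the smooth case. Through the scheme of \cite{OPR} they give the rate $e^{-c\sqrt t}$ in \eqref{kar}, and $e^{-ct^{1/3}}$ in \eqref{opr} with $k=1$. We know of no better rates relative to these maximal functions. For the maximal commutator even the weak endpoint estimate is very recent \cite{LX}.

We show that for commutators roughness costs nothing: \eqref{opr} holds for every $k\ge1$ with no regularity of $\Omega$, and it holds for the maximal truncations. For $k=0$ a threshold appears at $L(\log L)^{1/2}$. Table \ref{tab} lists the rates.

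\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Rough operator&Control operator&Decay\\ \hline
$T_b^{k,*}$, $k\ge1$&$M^{k+1}$&$\exp(-ct^{1/(k+1)})$\\ \hline
$T^*$&$M_{L(\log L)^a}$, $a>1/2$&$\exp(-ct)$\\ \hline
$T^*$&$M_{L(\log L)^a}$, $0\le a<1/2$&$\exp(-ct^{1/(2-2a)})$\\ \hline
$T^*$, $\Omega$ H\"older in $L^1$&$M$&$\exp(-ct)$\\ \hline
\end{tabular}
\medskip
\caption{Decay rates for rough kernels}\label{tab}
\end{table}

As in \cite{OPR}, the decay is deduced from a Coifman--Fefferman inequality with the correct power of $[w]_{A_\infty}$. To prove that inequality we single out the scales that lie just above a quick succession of stopping cubes. These \emph{wild} scales are few, and we count them once for all generations together. At the other scales $w$ resembles a measure of dimension close to $n$, and the slight $L^2$ smoothing of a rough kernel yields a trace inequality. The outcome is that a function of height $2^{L^2}$ costs only a factor $L$. When a commutator is expanded, every term but one has a logarithm to spare, and the remaining term can afford an extra power of $[w]_{A_\infty}$.

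Section \ref{s2} contains the statements and Section \ref{s3} the preliminaries. The key estimate is proved in Section \ref{s4} and applied in Section \ref{s5}. Section \ref{s6} is devoted to sharpness.

\section{Statement of the main results}\label{s2}

A \emph{rough C--Z operator} is an $L^2$ bounded operator $T$ whose kernel off the diagonal is
\begin{equation}\label{rough}
K(x,y)=\Omega(x-y)K^0(x,y).
\end{equation}
Here $\Omega$ is bounded and homogeneous of degree zero, and $K^0$ is a standard C--Z kernel, H\"older of order $\gamma\in(0,1)$ in both variables. Such kernels were studied in \cite{DL}. The class contains $T_\Omega$ and, for $\Omega=1$, the C--Z operators of \cite{OPR}. Our proofs use only four properties of $K$, listed as (K1)--(K4) in Section \ref{s3}. A kernel with these properties is called \emph{admissible}, and Proposition \ref{adm} shows that the kernel of a rough C--Z operator is admissible. Put
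\[
T_b^{k,*}f(x)=\sup_{\rho>0}\Big|\int_{|x-y|>\rho}(b(x)-b(y))^kK(x,y)f(y)\,dy\Big|,\qquad T^*=T_b^{0,*},
\]
and write $\cM_a=M_{L(\log L)^a}$, so that $\cM_0=M$.

In the first three theorems $K$ is admissible, $Q$ is a cube, $f\in L^\infty$ is supported in $Q$, and $b\in BMO$. The constants do not depend on $Q,f,b,t$ or $w$.

\medskip
\noindent\textbf{$\bullet$ Commutators.}

\begin{theorem}\label{main}
For every $k\ge1$ and $t>0$,
\[
|\{x\in Q:T_b^{k,*}f(x)>t\|b\|_{BMO}^kM^{k+1}f(x)\}|\le Ce^{-ct^{1/(k+1)}}|Q|.
\]
In particular, \eqref{opr} holds for every rough C--Z operator.
\end{theorem}

\noindent\textbf{$\bullet$ Singular integrals.}

\begin{theorem}\label{zero}
Let $a\ge0$, $a\ne1/2$, and $\beta=\max(1,2-2a)$. For $t>0$,
\[
|\{x\in Q:T^*f(x)>t\cM_af(x)\}|\le Ce^{-ct^{1/\beta}}|Q|.
\]
If $K$ also satisfies \textup{(K5)} below, then \eqref{kar} holds. This is the case for a rough C--Z operator such that, for some $\gamma'>0$,
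\begin{equation}\label{holder}
\int_{1/4\le|z|\le1}|\Omega(z+h)-\Omega(z)|\,dz\le C|h|^{\gamma'}.
\end{equation}
\end{theorem}

Condition \eqref{holder} allows jumps, as in $\Omega(z)=\operatorname{sgn}(z_1z_2)$.

\medskip
\noindent\textbf{$\bullet$ Coifman--Fefferman inequalities.}

\begin{theorem}\label{cf}
For every $w\in A_\infty$,
\[
\int_QT_b^{k,*}f\,w\le C\|b\|_{BMO}^k[w]_{A_\infty}^\beta\int_{16\sqrt nQ}\cM_af\,w
\]
in each of the following cases:
\begin{enumerate}
\item $k\ge1$, $a=k$ and $\beta=k+1$;
\item $k=0$, $0\le a\neq1/2$ and $\beta=\max(1,2-2a)$;
\item $k=a=0$, $\beta=1$, and \textup{(K5)} holds.
\end{enumerate}
\end{theorem}

Letting $Q$ increase gives the same inequality on $\R^n$.

\medskip
\noindent\textbf{$\bullet$ Sharpness.}

\begin{theorem}\label{sharp}
\textup{(a)} Let $T=T_\Omega$ with $\Omega\neq0$, and let $k\ge0$. There are $Q$, $b$ and $f$, with $|f|\le\chi_Q$, such that for all large $t$
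\[
|\{x\in Q:T_b^{k,*}f(x)>t\}|\ge e^{-Ct^{1/(k+1)}}|Q|.
\]

\textup{(b)} There is an admissible convolution kernel on $\R$ with the following property. For $0\le a<1/2$ and all large $t$, there are an interval $Q$ and a bounded $f$ supported in $Q$ such that
\[
|\{x\in Q:T^*f(x)>t\cM_af(x)\}|\ge e^{-Ct^{1/(2-2a)}}|Q|.
\]
\end{theorem}

Thus all the exponents in Table \ref{tab} are optimal for admissible kernels. Two questions are left open. One is exponential decay at $a=1/2$. The other is whether \eqref{kar} holds for $T_\Omega$ when $\Omega$ is only bounded. The kernel in (b) is not of the form \eqref{rough}, so it does not answer this question. It does show that a positive answer would require more than (K1)--(K4).

\section{Preliminaries and notation}\label{s3}

\subsection{Maximal functions and weights}
We write $g_R$ for the average of $g$ over a cube $R$, and $\ell(R)$ for the side length of $R$. Cubes are half-open. For $a\ge0$ let $\Phi_a(u)=u\log^a(e+u)$ and
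\[
\|g\|_{a,R}=\inf\{\lambda>0:\Phi_a(|g|/\lambda)_R\le1\},\qquad \cM_ag(x)=\sup_{R\ni x}\|g\|_{a,R}.
\]
For $0\ne f\in L^\infty_c$ we have
\begin{equation}\label{orl}
\cM_kf\le CM^{k+1}f,\qquad[(\cM_af)^{1/2}]_{A_1}\le C.
\end{equation}
The first bound is in \cite{P}, and the second is the Orlicz form of the Coifman--Rochberg theorem \cite{HP2}. The John--Nirenberg and generalized H\"older inequalities give, for integers $0\le l\le a$,
\begin{equation}\label{gh}
\|(b-b_R)^lg\|_{a-l,R}\le C\|b\|_{BMO}^l\|g\|_{a,R}.
\end{equation}

We abbreviate $[w]=[w]_{A_\infty}=\sup_Rw(R)^{-1}\int_RM(w\chi_R)\ge1$. By \cite{HP1}, $[w]\le C[w]_{A_3}$, and $((w^r)_R)^{1/r}\le2w_R$ for $r=1+1/(c_n[w])$. H\"older's inequality then gives two consequences. First,
\begin{equation}\label{rh1}
w(E)\le2(|E|/|R|)^{c/[w]}w(R),\qquad E\subset R.
\end{equation}
Second, if $\phi\ge0$ and $((\phi^p)_R)^{1/p}\le Cp$ for all $p\ge2$, then
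\begin{equation}\label{rh2}
\int_R\phi^qw\le C_q[w]^qw(R),\qquad q=0,1,2,\dots
\end{equation}

\begin{lemma}\label{pack}
Let $\mathcal R$ be a finite family of cubes, any two of which are nested or disjoint. Let $\gamma_R\ge0$ satisfy $\sum_{R'\subset R}\gamma_{R'}|R'|\le\Gamma|R|$ for $R\in\mathcal R$. If $\mu$ is a measure with $\mu(R)\le|R|$ for $R\in\mathcal R$, then for integers $q\ge1$
\[
\int\Big(\sum\gamma_R\chi_R\Big)^qd\mu\le q!\,\Gamma^{q-1}\sum\gamma_R|R|.
\]
\end{lemma}
\begin{proof}
The integral is at most $q!\sum_{R_1\supset\dots\supset R_q}\gamma_{R_1}\cdots\gamma_{R_q}|R_q|$. Sum successively in $R_q,\dots,R_2$.
\end{proof}

\subsection{Rough Calder\'on--Zygmund operators}
An \emph{atom} on a cube $J$ is a function $u_J$ supported in $J$, with mean zero and $\|u_J\|_1\le|J|$. A kernel $K=\sum_{j\in\Z}K_j$ is \emph{admissible} if the following hold for some $A>0$ and $0<\delta\le1$. Here $T_j$ is the integral operator with kernel $K_j$.
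\begin{itemize}
\item[(K1)] $|K_j|\le A2^{-jn}$, and $K_j(x,y)=0$ unless $2^{j-2}\le|x-y|\le2^j$.
\item[(K2)] $\|\sum_{j=i}^{i'}T_jg\|_2\le A\|g\|_2$ for all $i\le i'$.
\item[(K3)] $\|\sup_j|T_jg(\cdot+2^jh)-T_jg|\|_2\le A|h|^\delta\|g\|_2$ for $h\in[-1,1]^n$.
\item[(K4)] If $u_J$ are atoms on finitely many disjoint subcubes $J$ of a cube $P$, with $\ell(J)=2^{j(J)}$ and $j(J)\in\Z$, then for $s\ge1$
\[
\int_P\Big|\sum_JT_{j(J)+s}u_J\Big|\le A2^{-\delta s}|P|.
\]
\end{itemize}
The optional condition in Theorems \ref{zero} and \ref{cf} is
\begin{itemize}
\item[(K5)] $\int|K_j(x+2^jh,y)-K_j(x,y)|\,dx\le A|h|^\delta$ for all $j,y$ and $h\in[-1,1]^n$.
\end{itemize}

To verify (K4) we use the following consequence of Propositions 1 and 2 of Seeger \cite{Se}.

\begin{theorem}[Seeger]\label{seeger}
Let $n\ge2$. There are $n_0,\delta_0>0$, depending only on $n$, with the following property. Let $H_j$ be supported in $\{2^{j-3}\le|z|\le2^{j+1}\}$, with $r^{n+l}|\partial_r^lH_j(r\theta)|\le\mathfrak M$ for $0\le l\le n_0$ and $|\theta|=1$. For atoms as in \textup{(K4)} one has $\sum_JH_{j(J)+s}*u_J=U+V$, where
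\[
\|U\|_1\le C\mathfrak M2^{-\delta_0s}\sum|J|,\qquad\|V\|_2^2\le C\mathfrak M^22^{-2\delta_0s}\sum|J|.
\]
\end{theorem}

\begin{proposition}\label{adm}
The kernel of a rough C--Z operator is admissible. If \eqref{holder} holds, it also satisfies \textup{(K5)}.
\end{proposition}
\begin{proof}
Take a smooth radial $\psi$ supported in $\{1/4\le|z|\le1\}$ with $\sum_j\psi(2^{-j}z)=1$, and put $K_j(x,y)=K(x,y)\psi(2^{-j}(x-y))$. Then (K1) is clear, and (K5) follows from \eqref{holder} and the regularity of $K^0$. On a dyadic cube $R$ of side $2^i$,
\[
\sum_{j\ge i}T_jg=Tg-T(g\chi_{3R})+O(Mg).
\]
Squaring, integrating and summing over $R$ gives (K2).

Take a smooth radial $\tilde\psi$, equal to $1$ on $\operatorname{supp}\psi$ and supported in $\{1/8\le|z|\le2\}$. With $\ee(u)=e^{2\pi iu}$, put
\[
H_j^\nu(z)=2^{-jn}\Omega(z)\tilde\psi(2^{-j}z)\,\ee(\nu\cdot2^{-j}z/4),\qquad\nu\in\Z^n.
\]
The function $\zeta\mapsto2^{jn}K^0(x,x-2^j\zeta)\psi(\zeta)$ is bounded and $\gamma$-H\"older, uniformly in $x$ and $j$. Approximate its $4$-periodization by the Fej\'er mean of order $D\ge1$. This gives
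\begin{equation}\label{fejer}
K_j(x,y)=\sum_{|\nu|_\infty\le D}c_{j,\nu}(x)H_j^\nu(x-y)+O\big(D^{-\gamma}2^{-jn}\chi_{|x-y|\le2^{j+1}}\big),
\end{equation}
with $|c_{j,\nu}|\le C$ and $|c_{j,\nu}(x+2^jh)-c_{j,\nu}(x)|\le C|h|^\gamma$. By symmetry there is a similar expansion with coefficients $c'_{j,\nu}(y)$.

For (K3) we use Fourier decay, as in \cite{DR}. Integration by parts in the radial variable gives
\[
|\widehat{H_0^0}(\xi)|\le C\int_{S^{n-1}}(1+|\theta\cdot\xi|)^{-2}d\theta\le C(1+|\xi|)^{-1/2}.
\]
Hence $|\widehat{H_j^\nu}(\xi)|\le CD^{1/2}(1+2^j|\xi|)^{-1/2}$. Moreover,
\begin{equation}\label{sq}
\sum_j\min(1,2^j|\xi||h|)^2(1+2^j|\xi|)^{-1}\le C|h|.
\end{equation}
Insert \eqref{fejer} in the left side of (K3). Bound the remainder and the increments of the coefficients by $Mg$. For each $\nu$, bound the remaining supremum by an $\ell^2$ sum and use Plancherel's theorem. The result is
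\[
C\big(D^{-\gamma}+D^n|h|^\gamma+D^{n+1/2}|h|^{1/2}\big)\|g\|_2.
\]
Taking $D$ to be a small power of $1/|h|$ proves (K3).

If $n=1$, then $K$ is a standard kernel and (K4) is immediate. If $n\ge2$, use the expansion with coefficients $c'_{j,\nu}(y)$ and freeze them at the centre of each $J$. Theorem \ref{seeger} applies to $H_j^\nu$ with $\mathfrak M\le CD^{n_0}$. So the left side of (K4) is at most
\[
C\big(D^{-\gamma}+D^n2^{-\gamma s}+D^{n+n_0}2^{-\delta_0s}\big)|P|.
\]
Take $D$ to be a small power of $2^s$.
\end{proof}

A rough C--Z operator differs from a weak limit of its truncations by multiplication by a bounded function \cite[Ch.~I, \S7]{St}. Such a multiplication commutes with $b$. Hence, for $k\ge1$,
\begin{equation}\label{pv}
|T_b^kf|\le T_b^{k,*}f\quad\text{a.e.}
\end{equation}

\subsection{Maximal truncations of atomic sums}
From now on $K$ is admissible. We fix a translate of the dyadic grid and a lowest scale $j_-\in\Z$. No constant will depend on these choices. For a dyadic cube $P$ we write $\ell(P)=2^{j_P}$.

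The next lemma is a maximal form of (K4). The idea of linearizing along chains of cubes is taken from Lai \cite{Lai}, and related estimates appear in \cite{W,LX}. We give a short proof that does not need the Rademacher--Menshov inequality.

\begin{lemma}\label{maxat}
Let $P$ be dyadic, let $u_J$ be atoms on disjoint dyadic cubes $J\subset3P$, and put $B_i=\sum_{\ell(J)=2^i}u_J$. For $s\ge1$, the function
\[
F_s^*=\max_{j_-\le i\le j_P}\Big|\sum_{j=i}^{j_P}T_jB_{j-s}\Big|
\]
satisfies $\|F_s^*\|_{L^2(P)}\le C2^{-\delta s/9}|P|^{1/2}$.
\end{lemma}
\begin{proof}
For dyadic $R\subset3P$ of side $2^j$, with $j_-\le j\le j_P$, put
\[
G_R=T_j(B_{j-s}\chi_R),\qquad\gamma_R=|R|^{-1}\sum_{J\subset R,\ \ell(J)=2^{j-s}}|J|.
\]
Then $|G_R|\le A\gamma_R\chi_{3R}$. The triples of dyadic cubes form $3^n$ dyadic lattices \cite{LN}. We may therefore keep only a family of cubes $R$ whose triples are nested or disjoint. Each $J$ is counted in at most one $\gamma_R$. So Lemma \ref{pack}, applied to the triples, shows that $\Sigma=\sum\gamma_R\chi_{3R}$ satisfies $\int\Sigma^q\le C|P|$ for $q=2,4$.

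Let $\eta=2^{-\delta s/3}$ and
\[
\sigma_R=\sum_{3R'\supset3R}\gamma_{R'},\qquad S_r=\sum_{\sigma_R\le r\eta}G_R.
\]
By (K4) on the cube $3P$, we have $\int_P|S_r|\le C\eta^3|P|$.

The triples containing a point $x$ form a chain, and each sum in $F_s^*(x)$ runs from the top of this chain down to some $3R$. For $r=\lceil\sigma_R/\eta\rceil$, the sum $S_r(x)$ contains all these terms. Its other nonzero terms have $\sum\gamma_{R'}\le\eta$. If $\Sigma(x)\le1/\eta$, then $r\le\eta^{-2}+1$. Otherwise $F^*_s(x)\le A\Sigma(x)\le A\eta\Sigma(x)^2$. Thus
\[
F_s^*\le\sum_{1\le r\le\eta^{-2}+1}|S_r|+A\eta+A\eta\Sigma^2,
\]
and $\int_PF_s^*\le C\eta|P|$. Also $\int(F_s^*)^4\le C|P|$. The inequality $\|F\|_2\le\|F\|_1^{1/3}\|F\|_4^{2/3}$ finishes the proof.
\end{proof}

\section{The key estimate}\label{s4}

\subsection{Stopping cubes and wild scales}
Fix $w\in A_\infty$, a dyadic cube $Q_0$, and a family $\cS$ of dyadic subcubes of $Q_0$ with $Q_0\in\cS$. The \emph{children} of $P\in\cS$ are the maximal members of $\cS$ strictly contained in $P$. The \emph{generation} $\cG(P)$ consists of the dyadic subcubes of $P$ that are not contained in a child. We assume that, for a fixed $C_0>1$ and every $P\in\cS$,
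\begin{equation}\label{stop}
\sum_{P'\text{ child of }P}|P'|\le\tfrac12|P|,\qquad w_R\le C_0w_P\quad\text{for }R\in\cG(P).
\end{equation}
Then every child satisfies $w_{P'}\le C_1w_P$, where $C_1=2^nC_0$. The counting function
\[
N_P=\sum_{P'\in\cS,\ P'\subset P}\chi_{P'}
\]
satisfies $|\{N_P>m\}|\le2^{-m}|P|$ for integers $m\ge0$.

For $x\in P$, let $I_P(x)$ be the set of $j\ge j_-$ such that the dyadic cube of side $2^j$ containing $x$ belongs to $\cG(P)$. This set is either empty or an interval with top $j_P$. As $P$ runs over the cubes of $\cS$ containing $x$, these sets partition $[j_-,j_{Q_0}]\cap\Z$. Define
\[
T_P^*g(x)=\max_{i\in I_P(x)}\Big|\sum_{j=i}^{j_P}T_jg(x)\Big|,
\]
with the value $0$ if $I_P(x)$ is empty.

Put $q_0=\lceil4/\delta\rceil$ and $\eps=\delta/(20q_0)$, and let $L\ge1$ be an integer. A scale $j$ is \emph{$L$-wild} at $x$ if, for some $m\ge1$, the number $\nu$ of cubes of $\cS$ that contain $x$ and have side in $[2^{j-m},2^j)$ satisfies
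\[
C_1^\nu>2^{\eps m/L}.
\]
Otherwise $j$ is \emph{$L$-tame}. Let $W_P^L(x)$ be the number of $L$-wild scales in $I_P(x)$, and put $W_P^L=0$ off $P$.

\begin{lemma}\label{wild}
Let $P\in\cS$ and $x\in P$.
\begin{enumerate}
\item[(a)] $\sum_{P'\in\cS,\,P'\subset P}W_{P'}^L(x)\le CL\,N_P(x)$.
\item[(b)] In $I_P(x)$, all the wild scales lie below all the tame ones.
\item[(c)] If $i\in I_P(x)$ is tame, $m\ge0$, and $R\ni x$ is dyadic of side $2^{i-m}$, then $w_R\le C_02^{\eps m/L}w_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The sum counts the wild scales in $[j_-,j_P]$. Let $j_1$ be the largest of them, with witness $m_1$. Let $j_2$ be the largest one with $j_2\le j_1-m_1$, with witness $m_2$, and so on. The intervals $(j_r-m_r,j_r]$ cover these wild scales. The ranges $[2^{j_r-m_r},2^{j_r})$ are disjoint, and each contains the sides of at least $cm_r/L$ cubes counted by $N_P(x)$. Hence $\sum m_r\le CLN_P(x)$.

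(b) For $j\in I_P(x)$, the cubes of $\cS$ that contain $x$ and have side less than $2^j$ are exactly those that contain $x$ and lie strictly inside $P$. So if $j$ is lowered within $I_P(x)$ while $j-m$ is kept fixed, $\nu$ stays the same and $m$ decreases.

(c) The cubes $P'\in\cS$ with $R\subset P'\subsetneq P$ have sides in $[2^{i-m},2^i)$. If there are $\nu$ of them, then $w_R\le C_0C_1^\nu w_P\le C_02^{\eps m/L}w_P$.
\end{proof}

\subsection{A trace inequality}
Let $\E_i$ be the conditional expectation on the dyadic cubes of side $2^i$. Below, $i$ and $j$ range over $[j_-,j_P]$. For $m\ge0$ we have
\begin{equation}\label{osc}
|G-\E_{j-m}G|(x)\le\int_{[-1,1]^n}|G(x+2^{j-m}h)-G(x)|\,dh.
\end{equation}

\begin{lemma}\label{trace}
Let $X\subset P$, and let $\tau(x)\in I_P(x)$ be a measurable choice of an $L$-tame scale for $x\in X$. Let $q\in\{1,2\}$ and $G_j\in L^q(P)$. Put
\[
F_i=\sum_{j=i}^{j_P}G_j,\qquad\omega_m=\big\|\max_j|G_j-\E_{j-m}G_j|\big\|_{L^q(P)}.
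\]
Then $F_\tau(x)=F_{\tau(x)}(x)$ satisfies, for every integer $m_0\ge0$,
\[
\|F_\tau\|_{L^q(X,w)}\le Cw_P^{1/q}\Big(2^{\eps m_0/L}\big\|\max_i|\E_{i-m_0}F_i|\big\|_{L^q(P)}+\sum_{m\ge m_0}2^{\eps m}\omega_m\Big).
\]
\end{lemma}
\begin{proof}
Let $m\ge0$, and let each $\phi_i\ge0$ be constant on the dyadic cubes of side $2^{i-m}$. We claim that
\begin{equation}\label{emb}
\int_X\phi_{\tau(x)}(x)w(x)\,dx\le C_02^{\eps m/L}w_P\int_P\max_i\phi_i.
\end{equation}
Indeed, suppose that $\phi_{\tau(x)}(x)>u$. Then $\max_i\phi_i>u$ on the cube $R_x\ni x$ of side $2^{\tau(x)-m}$, and Lemma \ref{wild}(c) applies to $R_x$. Sum over the maximal cubes $R_x$ and integrate in $u$ to get \eqref{emb}.

Almost everywhere,
\[
F_i=\E_{i-m_0}F_i+\sum_{m>m_0}(\E_{i-m}-\E_{i-m+1})F_i.
\]
Apply \eqref{emb} to the $q$th power of the modulus of each term. Writing $j=i+r$ in the definition of $F_i$ gives
\[
\big\|\max_i|(\E_{i-m}-\E_{i-m+1})F_i|\big\|_{L^q(P)}\le\sum_{r\ge0}(\omega_{m+r}+\omega_{m+r-1}).
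\]
Multiply by $2^{\eps m}$ and sum over $m>m_0$.
\end{proof}

\subsection{The estimate for one generation}

\begin{proposition}\label{key}
Let $P\in\cS$, and let $L\ge1$ be an integer. Let $g$ be supported in $3P$, with $|g|_{3R}\le1$ for all $R\in\cG(P)$. Then $T_P^*g\le F+CW_P^L$ on $P$, where $F\ge0$ satisfies:
\begin{enumerate}
\item[(i)] $\|F\|_{L^2(P,w)}\le C[w]\,w(P)^{1/2}$;
\item[(ii)] $\|F\|_{L^2(P,w)}\le CL\,w(P)^{1/2}$ if $|g|\le2^{L^2}$;
\item[(iii)] $\|F\|_{L^1(P,w)}\le Cw(P)$ if \textup{(K5)} holds.
\end{enumerate}
\end{proposition}
\begin{proof}
By (K1), $|T_jg(x)|\le C$ for $j\in I_P(x)$. Let $X$ be the set where $I_P(x)$ contains a tame scale. Among these tame scales, let $\tau(x)$ be the largest $i$ that maximizes $|\sum_{j=i}^{j_P}T_jg(x)|$. Put
\[
F=\chi_X\Big|\sum_{j=\tau}^{j_P}T_jg\Big|.
\]
Lemma \ref{wild}(b) gives $T^*_Pg\le F+CW_P^L$.

Let $\{J\}$ be the maximal dyadic cubes with $|g|_J>3^n$. They lie in $3P$ and are smaller than $P$. Write
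\[
g=g_0+\sum_iB_i,\qquad B_i=\sum_{\ell(J)=2^i}(g-g_J)\chi_J.
\]
Then $|g_0|\le6^n$, $g_0$ is supported in $3P$, and the summands of $B_i$ are bounded multiples of atoms.

If $R\in\cG(P)$ and $J$ meets $3R$, then $\ell(J)<\ell(R)$, and so $J\subset3R$. Otherwise the ancestor $R'$ of $R$ with side $\ell(J)$ would belong to $\cG(P)$ and satisfy $J\subset3R'$, which gives $|g|_J\le3^n$. Consequently $F\le\sum_{s\ge0}|F^s_\tau|$ on $X$, where
\[
F^0_i=\sum_{j=i}^{j_P}T_jg_0,\qquad F_i^s=\sum_{j=i}^{j_P}T_jB_{j-s}\quad(s\ge1).
\]

\emph{The bounded part.} Use Lemma \ref{trace} with $q=2$, $m_0=0$ and $G_j=T_jg_0$. By (K3) and \eqref{osc}, $\omega_m\le C2^{-\delta m}|P|^{1/2}$. On a dyadic cube $R\subset P$ of side $2^i$,
\[
\E_iF^0_i=\E_iF^0_{j_-}-\Big(\sum_{j_-\le j<i}T_j(g_0\chi_{3R})\Big)_R.
\]
The last average is bounded, by (K2). Doob's inequality and (K2) now give $\|\max_i|\E_iF^0_i|\|_{L^2(P)}\le C|P|^{1/2}$. Therefore
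\begin{equation}\label{good}
\|F^0_\tau\|_{L^2(X,w)}\le Cw(P)^{1/2}.
\end{equation}

\emph{A bound without cancellation.} Let $s\ge1$. For $R\in\cG(P)$ of side $2^j\ge2^{j_-}$, put $\gamma_R=|B_{j-s}|_{3R}$. Then $|F^s_\tau|\le C\sum\gamma_R\chi_R$, and
\[
\sum_{R'\subset R}\gamma_{R'}|R'|\le\sum_{j'\le j}\int_{3R}|B_{j'-s}|\le2\int_{3R}|g|\le C|R|.
\]
Lemma \ref{pack}, with $d\mu=w\,dx/(C_0w_P)$, yields
\begin{equation}\label{triv}
\|F^s_\tau\|_{L^q(X,w)}\le Cw(P)^{1/q},\qquad q=2,4.
\end{equation}

\emph{Proof of \textup{(i)}.} Let $E_s=\{x\in P:w(x)>2^{\delta s/9}w_P\}$. By Chebyshev's inequality and \eqref{rh1}, $w(E_s)\le2\cdot2^{-cs/[w]}w(P)$. Using Lemma \ref{maxat} off $E_s$ and \eqref{triv} on $E_s$, we get
\[
\int_X|F^s_\tau|^2w\le2^{\delta s/9}w_P\int_P(F_s^*)^2+Cw(P)^{1/2}w(E_s)^{1/2}\le C2^{-c's/[w]}w(P).
\]
Sum the square roots over $s\ge1$ and add \eqref{good}.

\emph{Proof of \textup{(ii)}.} By \eqref{good} and \eqref{triv}, the terms with $s\le L$ contribute at most $CLw(P)^{1/2}$. For $s>L$, use Lemma \ref{trace} with $q=2$, $G_j=T_jB_{j-s}$ and $m_0=q_0sL$. By Doob's inequality and Lemma \ref{maxat},
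\begin{equation}\label{doob}
\big\|\max_i|\E_{i-m_0}F_i^s|\big\|_{L^2(P)}\le C2^{-\delta s/9}|P|^{1/2}.
\end{equation}
The $B_i$ have disjoint supports and are bounded by $2^{L^2+1}$. So \eqref{osc} and (K3), used one scale at a time, give
\[
\omega_m^2\le C2^{-2\delta m}\sum_j\|B_{j-s}\|_2^2\le C2^{-2\delta m+2L^2}|P|.
\]
Since $\eps m_0/L=\delta s/20$ and $(\delta-\eps)m_0\ge2sL$, we obtain
\[
\|F^s_\tau\|_{L^2(X,w)}\le C\big(2^{\delta s/20-\delta s/9}+2^{L^2-2sL}\big)w(P)^{1/2}\le C2^{-\delta s/20}w(P)^{1/2}.
\]
This is summable in $s$.

\emph{Proof of \textup{(iii)}.} For $s\ge1$, use Lemma \ref{trace} with $q=1$, $G_j=T_jB_{j-s}$ and $m_0=s$. By (K5) and \eqref{osc},
\[
\omega_m\le C2^{-\delta m}\sum_j\|B_{j-s}\|_1\le C2^{-\delta m}|P|.
\]
Estimate \eqref{doob} holds for every $m_0\ge0$. With the Cauchy--Schwarz inequality it gives $\|F_\tau^s\|_{L^1(X,w)}\le C2^{-\delta s/20}w(P)$. Sum in $s$, and use \eqref{good} for $s=0$.
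\end{proof}

\begin{corollary}\label{cor}
Let $a\ge0$, $a\neq1/2$, and $\theta_a=[w]^{\max(0,1-2a)}$. There are functions $W_{P,a}\ge0$, supported in $P$, with
\[
\sum_{P'\in\cS,\ P'\subset P}W_{P',a}\le C\theta_aN_P,\qquad P\in\cS,
\]
and with the following property. If $g$ is supported in $3P$ and $\|g\|_{a,3R}\le1$ for all $R\in\cG(P)$, then on $P$
\[
T_P^*g\le F+CW_{P,a},\qquad\text{where }\|F\|_{L^2(P,w)}\le C\theta_aw(P)^{1/2}.
\]
\end{corollary}
\begin{proof}
Let $I\ge0$ be the least integer with $2^I\ge[w]$. Write $g=\sum_{i=0}^{I+1}g^{(i)}$, where
\begin{itemize}
\item $g^{(0)}$ is the part of $g$ where $|g|\le2$;
\item $g^{(i)}$ is the part where $2^{4^{i-1}}<|g|\le2^{4^i}$, for $1\le i\le I$;
\item $g^{(I+1)}$ is the rest.
\end{itemize}
Where $g^{(i)}\neq0$ we have $\log^a(e+|g|)\ge c4^{ia}$. So Proposition \ref{key} applies to $c4^{ia}g^{(i)}$. Take $L=L_i=C_a2^i$, with an integer $C_a$ so large that $c4^{ia}2^{4^i}\le2^{L_i^2}$ for all $i$. Use part (ii) for $i\le I$ and part (i) for $i=I+1$, and put
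\[
W_{P,a}=\sum_{i=0}^{I+1}4^{-ia}W_P^{L_i}.
\]
Both claims follow from Lemma \ref{wild}(a) and the bound $\sum_{i=0}^{I+1}2^{i(1-2a)}\le C\theta_a$.
\end{proof}

\section{Weighted estimates and the proof for commutators}\label{s5}

\subsection{The local Coifman--Fefferman inequality}

\begin{proof}[Proof of Theorem \ref{cf}]
We may assume that $\|b\|_{BMO}=1$. Let $Q_0$ be concentric with $Q$, with side the least power of $2$ that is at least $8\operatorname{diam}Q$. Then $Q_0\subset16\sqrt nQ$. Choose the grid so that $Q_0$ is dyadic.

We construct $\cS$ by a stopping time of the kind used in \cite{LOR}, starting from $Q_0$. Put $\lambda_P=\|f\|_{a,3P}$. The children of $P$ are the maximal dyadic cubes $R\subset P$ for which
\[
w_R>C_0w_P,\quad\text{or}\quad|b-b_P|_R>C_0,\quad\text{or}\quad\|f\|_{a,3R}>C_0\lambda_P.
\]
In the third case $\lambda_P>0$, and convexity gives $\Phi_a(|f|/\lambda_P)_{3R}>C_0$. The weak type $(1,1)$ of $M$ therefore shows that \eqref{stop} holds for a large dimensional $C_0$.

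Cubes with $\lambda_P=0$ contribute nothing below. For the others put
\[
g_{P,l}=\lambda_P^{-1}(b_P-b)^lf\chi_{3P},\qquad0\le l\le k.
\]
If $R\in\cG(P)$, then $|b_{3R}-b_P|\le C$. So \eqref{gh} gives
\begin{equation}\label{gpl}
\|g_{P,l}\|_{a-l,3R}\le C,\qquad R\in\cG(P).
\end{equation}

By monotone convergence it suffices to consider truncations at $\rho\ge2^{j_--3}$. For $x\in Q$ we may also assume that $\rho<\operatorname{diam}Q$. Choose $i$ with $2^{i-3}\le\rho<2^{i-2}$, so that $j_-\le i\le j_{Q_0}$. For $x,y\in Q$,
\[
K(x,y)\chi_{|x-y|>\rho}=\sum_{j=i}^{j_{Q_0}}K_j(x,y)+O(2^{-in}\chi_{|x-y|\le2^i}).
\]
Split the scales according to the sets $I_P(x)$. For the scales in $I_P(x)$, expand
\[
(b(x)-b(y))^k=\big((b(x)-b_P)+(b_P-b(y))\big)^k.
\]
Treat the error term in the same way, using the cube $P$ with $i\in I_P(x)$ and \eqref{gpl}. The truncated commutator is then at most $C\sum_{P\in\cS}\lambda_PU_P(x)$, where
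\[
U_P=\chi_P\sum_{l=0}^k|b-b_P|^{k-l}(1+T_P^*g_{P,l}).
\]

We claim that
\begin{equation}\label{carl}
\sum_{P\in\cS,\ P\subset P_0}\int U_Pw\le C[w]^\beta w(P_0),\qquad P_0\in\cS.
\end{equation}
Consider cases (1) and (2). By \eqref{gpl} and Corollary \ref{cor},
\[
T_P^*g_{P,l}\le F_{P,l}+CW_{P,a-l},\qquad\|F_{P,l}\|_{L^2(P,w)}\le C\theta_{a-l}w(P)^{1/2}.
\]
The Cauchy--Schwarz and John--Nirenberg inequalities, together with \eqref{rh2}, give
\begin{align*}
\sum_{P\subset P_0}\int_P|b-b_P|^{k-l}(1+F_{P,l})w
&\le C\theta_{a-l}[w]^{k-l}\int_{P_0}N_{P_0}w\\
&\le C\theta_{a-l}[w]^{k-l+1}w(P_0).
\end{align*}
Let $\phi$ be the dyadic maximal function of $(b-b_{P_0})\chi_{P_0}$. Then $|b-b_P|\le2\phi$ a.e. on each $P\subset P_0$, and $((\phi^p)_{P_0})^{1/p}\le Cp$ for $p\ge2$. Hence, by \eqref{rh2} again,
\begin{align*}
\sum_{P\subset P_0}\int_P|b-b_P|^{k-l}W_{P,a-l}\,w
&\le C\theta_{a-l}\int_{P_0}(\phi+N_{P_0})^{k-l+1}w\\
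&\le C\theta_{a-l}[w]^{k-l+1}w(P_0).
\end{align*}

In case (1), $\theta_{a-l}=1$ for $l<k$, so these terms cost at most $[w]^{k+1}$. The term $l=k$ costs $\theta_0[w]=[w]^2\le[w]^{k+1}$. In case (2) the only term costs $\theta_a[w]=[w]^\beta$. In case (3), Proposition \ref{key}(iii) and Lemma \ref{wild}(a), with $L=1$, bound the left side of \eqref{carl} by $C\int_{P_0}N_{P_0}w\le C[w]w(P_0)$. This proves \eqref{carl}.

Finally, $\lambda_P\le\cM_af$ on $P$. Apply \eqref{carl} to the maximal cubes with $\lambda_P>u$ to get
\[
\sum_P\lambda_P\int U_Pw=\int_0^\infty\sum_{\lambda_P>u}\Big(\int U_Pw\Big)du\le C[w]^\beta\int_{Q_0}\cM_af\,w.\qedhere
\]
\end{proof}

\subsection{From weights to level sets}

\begin{proof}[Proof of Theorems \ref{main} and \ref{zero}]
This step is the Rubio de Francia argument of \cite[Section 5]{OPR}. Let $(k,a,\beta)$ be as in Theorem \ref{cf}, with $\|b\|_{BMO}=1$ and $f\ne0$. Let $p\ge2$, and let $h\ge0$ have $\|h\|_{p'}=1$. The function
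\[
H=\sum_{m\ge0}(2\|M\|_{L^{p'}\to L^{p'}})^{-m}M^mh
\]
satisfies $H\ge h$, $\|H\|_{p'}\le2$ and $[H]_{A_1}\le Cp$. By \eqref{orl}, the weight $w=H/\cM_af$ satisfies
\[
[w]\le C[w]_{A_3}\le C[H]_{A_1}[(\cM_af)^{1/2}]_{A_1}^2\le Cp.
\]
Theorem \ref{cf} gives
\[
\int_Q\frac{T_b^{k,*}f}{\cM_af}\,h\le Cp^\beta\int_{16\sqrt nQ}H\le Cp^\beta|Q|^{1/p}.
\]
By duality and Chebyshev's inequality,
\[
|\{x\in Q:T_b^{k,*}f(x)>t\cM_af(x)\}|\le(Cp^\beta/t)^p|Q|.
\]
For large $t$ choose $p=(t/(eC))^{1/\beta}$. For bounded $t$ the claim is trivial. The statements as given follow from \eqref{orl}, \eqref{pv} and Proposition \ref{adm}.
\end{proof}

\section{Sharpness}\label{s6}

\subsection{Proof of Theorem \ref{sharp}(a)}
We adapt the example of \cite{PR}. Take $Q=[-1,1)^n$ and $b=\log|x|$. Choose $f$ supported in the unit ball, with $|f|\le1$ and $\Omega(-y)f(y)=|\Omega(-y)|$ there.

The number $\sigma=\int_{r<|y|<2r}|K(0,y)|\,dy$ is positive and independent of $r$. By homogeneity and the continuity of translations in $L^1$, there is $\Lambda\ge4$ such that
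\[
\int_{r<|y|<2r}|K(x,y)-K(0,y)|\,dy\le2^{-k-1}\sigma\qquad\text{for }r\ge\Lambda|x|.
\]
For such $r\le1/2$, it follows that
\[
\operatorname{Re}\int_{r<|y|<2r}\log^k\frac{|y|}{|x|}\,K(x,y)f(y)\,dy\ge\frac\sigma2\log^k\frac r{|x|}.
\]
Truncate at $\rho=2|x|$ and sum over dyadic $r$. The remaining region lies in $\{|x|\le|y|\le2\Lambda|x|\}$ and contributes $O(1)$. Thus $T_b^{k,*}f(x)\ge c\log^{k+1}(1/|x|)$ for small $|x|$, which proves (a).\qed

\subsection{A family of admissible kernels}
Let $n=1$. Take a smooth $\varphi$ supported in $[1/4,1]$, with $0\le\varphi\le1$ and $\varphi=1$ on $[1/2,3/4]$. Let $\mathcal J\subset\Z$, and for $j\in\mathcal J$ let $\lambda_j$ be an integer power of $2$. Put
\[
\kappa_j(z)=2^{-j}\varphi(2^{-j}z)\,\ee(\lambda_jz^2),\qquad\Theta_j=4^j\lambda_j.
\]

\begin{lemma}\label{chirp}
If $\Theta_j\ge1$ and $\sum_{j\in\mathcal J}\Theta_j^{-1/2}<\infty$, then $K(x,y)=\sum_{j\in\mathcal J}\kappa_j(x-y)$ is admissible.
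\end{lemma}
\begin{proof}
Property (K1) is clear. Van der Corput's lemma gives $|\widehat{\kappa_j}(\xi)|\le C(\Theta_j+2^j|\xi|)^{-1/2}$. This implies (K2) and, by \eqref{sq}, also (K3).

For (K4) we use the usual $TT^*$ argument for oscillatory kernels \cite{CC}. If $j=j(J)+s$ and $\Theta_j\le2^{s/2}$, then cancellation gives
\[
\|T_ju_J\|_1\le C\Theta_j2^{-s}|J|\le C2^{-s/2}|J|.
\]
For two of the remaining scales $j'\le j$, put $\Gamma(y,y')=\int\kappa_j(x-y)\overline{\kappa_{j'}(x-y')}\,dx$. It vanishes unless $|y-y'|\le2^j$, and $|\Gamma|\le2^{-j}$. There are two cases.
\begin{itemize}
\item If $\lambda_j\ne\lambda_{j'}$, the second derivative of the phase has modulus at least $\lambda_{j'}$. So $|\Gamma|\le C2^{-j}\Theta_{j'}^{-1/2}\le C2^{-j-s/4}$.
\item If $\lambda_j=\lambda_{j'}$, the phase is linear, and $|\Gamma|\le C2^{-j-j'}/(\lambda_{j'}|y-y'|)$. This is at most $C2^{-j-s/4}$ when $|y-y'|\ge2^{j-s/4}$.
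\end{itemize}
The atoms on intervals of length at most $2^{j-s}$ have total mass at most $Cr$ on any interval of length $r\ge2^{j-s}$. Hence the remaining part of the sum in (K4) has squared $L^2$ norm at most $C2^{-s/4}\sum|J|$. The Cauchy--Schwarz inequality on $P$ gives (K4).
\end{proof}

\subsection{Proof of Theorem \ref{sharp}(b)}
The function $f$ will consist of $d$ nested lattices of spikes. Each lattice resonates with the kernel over about $d$ scales, and a single arithmetic condition on $x$ serves all of them.

\emph{The kernel.} For a large integer $d$ put
\[
D=2^d,\qquad\ell_\nu=D^{-\nu},\qquad\Lambda=D^{d+2},\qquad\eta=2^{-6}.
\]
For $1\le\nu\le d$, let $\mathcal J_\nu$ consist of the $d-8$ integers $j$ with $4\ell_\nu\le2^j\le\eta\ell_{\nu-1}/2$. For these $j$ put $\lambda_j=\Lambda/\ell_\nu$. Then $\Theta_j\ge D^2$, so this system of scales contributes at most $d^22^{-d}$ to $\sum\Theta_j^{-1/2}$.

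Dilation by a power of $2$ preserves the numbers $\Theta_j$. Dilate the systems for different $d$ so that the images of the ranges $[\ell_d/8,8]$ are disjoint. By Lemma \ref{chirp}, their union defines a single admissible kernel. Now fix $d$ and undo its dilation.

\emph{The set and the function.} Write $\{\cdot\}$ for the fractional part. Define
\begin{gather*}
R_0=[\tfrac12,\tfrac12+\eta),\qquad R_\nu=\{x\in R_{\nu-1}:\{x/\ell_\nu\}\in R_0\},\\
Y_\nu=R_{\nu-1}\cap\ell_\nu\Z.
\end{gather*}
Let $X$ be the set of $x\in Q=[0,1)$ such that
\[
\{x/\ell_\nu\}\in[\tfrac12+\tfrac\eta2,\tfrac12+\eta)\quad(0\le\nu\le d),\qquad\{\Lambda x\}<2^{-7}/D.
\]
These conditions prescribe $8d+14$ distinct binary digits of $x$. So $|X|=2^{-8d-14}$.

Put $r_\nu(x)=\ell_\nu\{x/\ell_\nu\}$. By the pigeonhole principle there are unimodular numbers $c_\nu$ and a set $X'\subset X$, with $|X'|\ge64^{-d}|X|\ge e^{-Cd}$, such that
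\begin{equation}\label{phase}
c_\nu\ee(\Lambda r_\nu(x)^2/\ell_\nu)\in\ee([0,1/64]),\qquad x\in X',\ 1\le\nu\le d.
\end{equation}
Let $\mu=\sum_{\nu=1}^d\mu_\nu$, where $\mu_\nu=c_\nu\ell_\nu\sum_{y\in Y_\nu}\delta_y$. On each dyadic interval of length $\ell_\nu$ we have the mass bounds
\begin{equation}\label{mass}
|\mu_\nu|\le\ell_\nu,\qquad\sum_{\nu'>\nu}|\mu_{\nu'}|\le\sum_{\nu'>\nu}\eta^{\nu'-\nu}\ell_\nu\le2\eta\ell_\nu.
\end{equation}
Obtain $f$ from $\mu$ by replacing each $\delta_y$ with $\sigma^{-1}\chi_{[y,y+\sigma)}$, where $\sigma=D^{-3d}$. Then $f$ is supported in $Q$ and $|f|\le2^{3d^2}$.

\emph{The maximal function.} Let $x\in X$, and let $I\ni x$ be an interval. The spikes coming from $\mu_\nu$ are at distance at least $\ell_\nu/4$ from $x$. So only the indices with $\ell_\nu\le4|I|$ contribute to $\int_I|f|$. Applying \eqref{mass} to the first such index gives $\int_I|f|\le18|I|$. Since $|f|\le2^{3d^2}$, it follows that
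\begin{equation}\label{mup}
\cM_af(x)\le Cd^{2a},\qquad x\in X.
\end{equation}

\emph{The singular integral.} Let $x\in X'$ and $j\in\mathcal J_\nu$. The interval $[x-2^j,x]$ lies in $R_{\nu-1}$, so it carries no mass of $\mu_{\nu'}$ for $\nu'<\nu$. By \eqref{mass}, the indices $\nu'>\nu$ contribute at most $4\eta=1/16$ to $|\kappa_j*\mu(x)|$.

All points of $\ell_\nu\Z$ in this interval belong to $Y_\nu$. For such a point $y$, write $x-y=r_\nu+m\ell_\nu$ with $0\le m\le D$. Since $\Lambda\ell_\nu\in\Z$,
\[
\lambda_j(x-y)^2\equiv\Lambda r_\nu^2/\ell_\nu+2m\{\Lambda x\}\pmod1,\qquad0\le2m\{\Lambda x\}\le1/64.
\]
By \eqref{phase}, every nonzero term of $\kappa_j*\mu_\nu(x)$ has argument in $[0,\pi/16]$. The moduli of these terms add up to at least $1/4$. Hence
\[
\operatorname{Re}\kappa_j*\mu(x)\ge\tfrac18-\tfrac1{16}=\tfrac1{16}.
\]
Since $|\kappa_j'|\le CD^{2d+2}$, replacing $\mu$ by $f$ changes this quantity by $O(D^{2-d})$.

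The scales of the other systems do not contribute at $x$, because $\ell_d/4\le|x-y|\le1$ for $y\in\operatorname{supp}f$. Truncating at $\rho=\ell_d/8$ and using \eqref{mup}, we find for large $d$ that
\[
T^*f(x)\ge\frac{d(d-8)}{32}>c\,d^{2-2a}\cM_af(x),\qquad x\in X'.
\]
Given a large $t$, take the least $d$ with $cd^{2-2a}\ge t$. Since $|X'|\ge e^{-Cd}|Q|$, this proves (b).\qed

\end{document}
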